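\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A necessary and sufficient ellipticity condition for the
regeneration exponent of random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For random walks in elliptic i.i.d.\ environments in dimension $d\ge2$
satisfying the polynomial condition, we identify the tail exponent of the
regeneration times. It is the supremum of the $\beta$ for which the
$\beta$th moment of the exit time from a box grows at most exponentially
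with the radius. No negative moment of the transition probabilities is
assumed, and we prove in the same generality that the polynomial condition
implies Sznitman's condition $(T')$. We also disprove, in every dimension
$d\ge2$, the conjecture of Fribergh and Kious that ballisticity is decided
by the exit time from a unit hypercube. Even integrability of the exit
times from all finite boxes does not imply ballisticity.
\end{abstract}

\section{Introduction}

Bouchet, Ram\'irez and Sabot \cite{BRS} bounded the tails of the
regeneration times of a random walk in random environment under a condition
on negative moments of the transition probabilities. This article replaces
their condition by one that gives the exact exponent and applies to every
elliptic law. It also shows, through examples, how much of this exponent can
be read from a box of fixed size.

Throughout, $d\ge2$, $|\cdot|$ is the Euclidean norm and
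$U:=\{\pm e_1,\dots,\pm e_d\}$. An environment $\omega$ assigns to each
$x\in\Z^d$ a probability vector $(\omega(x,e))_{e\in U}$. We always assume
that these vectors are i.i.d.\ under a law $\PP$ which is \emph{elliptic}:
$\omega(0,e)>0$ a.s.\ for all $e\in U$. Under the quenched law
$P_{x,\omega}$, the walk $(X_n)$ starts at $x$ and jumps from $y$ to $y+e$
with probability $\omega(y,e)$. The annealed law is
$P_x:=\int P_{x,\omega}\,d\PP$. The walk is ballistic in direction
$l\in\mathbb S^{d-1}$ if $\liminf X_n\cdot l/n>0$, $P_0$-a.s.

We write $T_A$ for the exit time from $A\subset\Z^d$, and set
\[
B_R:=\{x\in\Z^d:|x|_\infty\le R\},\qquad T_R:=T_{B_R}.
\]

\subsection{Transience conditions, ellipticity conditions}

Sznitman's condition $(T')|l$ \cite{Sz02} asks that, for each
$\gamma\in(0,1)$ and all $l'$ in a neighbourhood of $l$, the
$P_0$-probability of leaving the slab $\{|x\cdot l'|\le L\}$ on its negative
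side be $O(e^{-cL^\gamma})$ for some $c>0$. Berger, Drewitz and Ram\'irez
\cite{BDR} introduced a condition which is checked on one box. Fix a
rotation $\mathcal R$ with $\mathcal Re_1=l$, and let
\[
B_{l,L,\tilde L}:=\mathcal R\bigl((-L,L)\times(-\tilde L,\tilde L)^{d-1}\bigr)
\cap\Z^d,\qquad
p(\lambda):=\PP\Bigl(\min_{e\in U}\omega(0,e)<\lambda\Bigr).
\]
Ellipticity means that $p(\lambda)\to0$ as $\lambda\to0$. Fix
$\lambda_0\in(0,1)$ with $c_1p(\lambda_0)\le e^{-1}$, where $c_1=c_1(d)$ is
the constant of Lemma \ref{steer}. Let $c_0=c_0(d,\lambda_0)$ be the large
constant chosen in Section \ref{s:poly}.

\begin{de}
Condition $(P)_M|l$ holds if, for some $L\ge c_0$ and $\tilde L\le70L^3$,
\[
P_0\bigl(X_{T_{B_{l,L,\tilde L}}}\cdot l<L\bigr)\le L^{-M}.
\]
\end{de}

The ellipticity criteria of \cite{CR,BRS,FK,RR} all include the assumption
\[
(E)_0:\qquad \max_{e\in U}\EE\bigl(\omega(0,e)^{-\eta}\bigr)<\infty
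\quad\text{for some }\eta>0.
\]
Under $(E)_0$, Campos and Ram\'irez \cite{CR} proved that $(P)_M|l$ with
$M\ge15d+5$ is equivalent to $(T')|l$. In \cite{CR,BRS} the constant $c_0$
is defined from the moment in $(E)_0$. By their result and Theorem
\ref{poly} below, the two choices give the same condition for these $M$
when $(E)_0$ holds.

The condition $(E')_\beta$ of \cite{CR,BRS} asks for positive weights
$\alpha(e)$ such that
\[
\EE\Bigl(\prod_e\omega(0,e)^{-\alpha(e)}\Bigr)<\infty,\qquad
2\sum_e\alpha(e)-\max_e\bigl(\alpha(e)+\alpha(-e)\bigr)>\beta.
\]
Fribergh and Kious \cite{FK} weakened it to a condition on unit hypercubes.
The most general criterion that we know of is due to Ram\'irez and Ribeiro
\cite{RR}. They prove ballisticity under $(E)_0$ and $(P)_M$ when
$E_0(T_R^{1+c})<\infty$ for some $c>0$ and some $R$ exceeding a threshold of
order $1/c$. We use the following condition.

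\begin{de}
For $\beta>0$, condition $(E^*)_\beta$ holds if there is $C<\infty$ such that
\[
E_0\bigl(T_R^\beta\bigr)\le C^R\qquad\text{for all }R\ge1.
\]
\end{de}

Since a constant factor may be lost at each step, $(E^*)_\beta$ can be
checked by forcing the walk along prescribed paths; see Proposition
\ref{rays}.

\subsection{Ballisticity results}

Let $\tau_1$ be the first regeneration time in direction $l$ (see Section
\ref{s:regen}), and let
\[
\kappa:=-\limsup_{u\to\infty}\,(\log u)^{-1}\log P_0(\tau_1>u)\in[0,\infty].
\]
Our main result is the following. We use the convention $\sup\emptyset=0$.

\begin{theo}\label{main}
Assume $(P)_M|l$ for some $M\ge15d+5$. Then
\[
\kappa=\sup\{\beta>0:(E^*)_\beta\text{ holds}\}.
\]
The same is true for the regeneration times in the asymptotic direction
$\hat v$.
\end{theo}

\begin{theo}[Law of large numbers]\label{lln}
Assume $(P)_M|l$ for some $M\ge15d+5$, and let $v$ be the deterministic
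$P_0$-a.s.\ limit of $X_n/n$.
\begin{enumerate}
\item[(a)] If $(E^*)_\beta$ holds for some $\beta>1$, then $v\cdot l>0$.
\item[(b)] If $v\ne0$, then $E_0(T_R)\le CR^{2d+1}$ for all $R\ge1$. In
particular $(E^*)_1$ holds.
\end{enumerate}
\end{theo}

\begin{theo}[Central limit theorems]\label{clt}
Assume $(P)_M|l$ for some $M\ge15d+5$ and $(E^*)_\beta$ for some $\beta>2$.
Then $n^{-1/2}(X_{[n\cdot]}-[n\cdot]v)$ converges in law to a non-degenerate
Brownian motion, under $P_0$ and under $P_{0,\omega}$ for $\PP$-a.e.\
$\omega$.
\end{theo}

Part (b) of Theorem \ref{lln} is a quantitative form of Proposition 1.1 of
\cite{RR}. None of these theorems assumes $(E)_0$. A first step is therefore
to remove it from the result of Campos and Ram\'irez.

\begin{theo}\label{poly}
For every elliptic i.i.d.\ law and every $M\ge15d+5$, conditions $(P)_M|l$
and $(T')|l$ are equivalent.
\end{theo}

The next statement gives a one-site criterion.

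\begin{prop}\label{rays}
Suppose that for each $e\in U$ there are weights $\alpha_e(e')\ge0$,
$e'\in U\setminus\{e\}$, with sum $a_e$, such that
$\EE\bigl(\prod_{e'\ne e}\omega(0,e')^{-\alpha_e(e')}\bigr)<\infty$. Then
$(E^*)_\beta$ holds whenever $0<\beta\le\min_e(a_e+a_{-e})$.
\end{prop}

\begin{rem}
With $\alpha_e(e')=\alpha(e')$ we see that $(E')_\beta$ implies
$(E^*)_\beta$, so Theorem \ref{main} contains Theorem 1 of \cite{BRS}. The
weights may now vanish. For instance, under $(P)_M|l$ the walk is ballistic
as soon as $\omega(0,e_1)^{-\eta}$ and $\omega(0,e_2)^{-\eta}$ are
integrable for some $\eta>1/2$, however singular the other transition
probabilities are. Under $(E)_0$ this is Corollary 1.1 of \cite{RR}.
\end{rem}

When $(E)_0$ does hold, one box gives the exponent up to an exponentially
small error. Let $\kappa_R:=\sup\{\beta>0:E_0(T_R^\beta)<\infty\}$.

\begin{theo}\label{onebox}
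Assume $(E)_0$ with exponent $\eta$. Let $\beta>0$ and $n\ge1$. If
$E_0(T_R^\beta)<\infty$ for $R=n\lceil2\beta/\eta\rceil$, then
$(E^*)_{(1-2^{-n})\beta}$ holds. Consequently, if $(P)_M|l$ holds with
$M\ge15d+5$ and $\kappa<\infty$, then
$0\le\kappa_R-\kappa\le Ce^{-cR}$ for all large $R$.
\end{theo}

Thus the radius of order $1/c$ in the criterion of \cite{RR} can be replaced
by one of order $\log(1/c)$.

\subsection{Examples of traps larger than a hypercube}

Let $\mathfrak H:=\{0,1\}^d$. Fribergh and Kious \cite{FK} showed that
$\max_{x\in\mathfrak H}E_x(T_{\mathfrak H})<\infty$ is necessary for
ballisticity, and conjectured that it is sufficient under $(E)_0$ and
$(P)_M$. The question is stated as open in \cite{RR}. The answer is
negative.

\begin{theo}\label{examples}
In every dimension $d\ge2$, each of the following occurs for some elliptic
i.i.d.\ law which satisfies $(T')|e_1$ and has $v=0$.
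\begin{enumerate}
\item[(a)] $(E)_0$ holds, and $E_x(T_{\mathfrak H}^\beta)<\infty$ for all
$x\in\mathfrak H$ and $\beta<9/8$.
\item[(b)] $(E)_0$ holds, $\kappa=1$, and $\kappa_R\ge1+3^{-2R-3}$ for all
$R\ge1$.
\item[(c)] $(E^*)_1$ holds, and $\kappa_R=\infty$ for all $R\ge1$.
\end{enumerate}
\end{theo}

The law in (a) is a finite mixture with power-law tails, so the conjecture
does not fail merely because of irregular tails. Part (b) shows that
replacing the hypercube by all finite boxes does not repair it, and that the
exponential rate in Theorem \ref{onebox} is optimal. Part (c) shows that
Theorem \ref{lln}(a) is false for $\beta=1$. It also shows that, without
$(E)_0$, the growth bound in $(E^*)_\beta$ cannot be replaced by finiteness.

\begin{rem}
Two questions are not settled here. We give no criterion for ballisticity in
the critical case $\kappa=1$. We also keep the hypothesis $(P)_M$. For
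uniformly elliptic laws, the preprint \cite{OAI} derives ballisticity from
directional transience alone; we neither use nor extend that result.
\end{rem}

\section{Tools for the proofs}

The letters $c,C$ denote positive constants which may change from line to
line.

\subsection{Regeneration times}\label{s:regen}

Fix $a>2\sqrt d$. Let $S_1$ be the first time at which $X_n\cdot l\ge a$. If
after time $S_k$ the walk goes below the level $X_{S_k}\cdot l$, let $M_k$
be the maximum of $X_n\cdot l$ until it first does so, and let $S_{k+1}$ be
the first time at which $X_n\cdot l\ge M_k+a$. Otherwise set $\tau_1:=S_k$.
Repeating the construction from $\tau_1$ gives $\tau_2,\tau_3,\dots$

If the walk is transient in direction $l$, these times are finite and cut
the path into independent pieces \cite{SZ}. Each piece after the first has
the law of the first, conditioned on the event $\{\inf_nX_n\cdot l\ge0\}$,
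which has positive probability.

We use the following results, all valid for elliptic laws. The first three
are due to Sznitman \cite{Sz02}; see Theorems 2.3 and 2.4 of \cite{CR} for
this generality. Assume $(T')|l$.
\begin{enumerate}
\item[(R1)] The walk is transient in direction $l$, and for each $\gamma<1$,
$P_0(\max_{n\le\tau_1}|X_n|\ge u)\le Ce^{-cu^\gamma}$. The same bound
follows for $P_0(\inf_nX_n\cdot l\le-u)$.
\item[(R2)] $X_n/|X_n|$ converges a.s.\ to a deterministic $\hat v$, and
$(T')|\hat v$ holds.
\item[(R3)] Let $\pi(x):=x-(x\cdot\hat v)\hat v$. The $P_0$-probability that
$|\pi(X_n)|\ge u^{3/4}$ at some time up to the hitting time of
$\{x\cdot\hat v\ge u\}$ is at most $Ce^{-u^c}$.
\item[(R4)] $X_n/n$ converges a.s.\ to a deterministic $v$, and $v\cdot l>0$
if $E_0(\tau_1)<\infty$ \cite{SZ,Z}. If $E_0(\tau_1^\beta)<\infty$ for some
$\beta>2$, the annealed \cite{Sz00} and quenched \cite[Theorem 1.1]{BSS}
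functional central limit theorems hold, with non-degenerate covariance.
\end{enumerate}

\subsection{Exit times and Green functions}

Let $\tilde H_x:=\min\{n\ge1:X_n=x\}$. For $A$ finite and $x\in A$, set
\[
G_A(x):=\frac1{P_{x,\omega}(T_A<\tilde H_x)},\qquad G_R:=G_{B_R}(0),\qquad
G:=\frac1{P_{0,\omega}(\tilde H_0=\infty)}\ge G_R.
\]
Under $P_{x,\omega}$, the number of visits to $x$ before $T_A$ is geometric
with mean $G_A(x)$. From any other starting point it is stochastically
smaller. Hence
\begin{equation}\label{green}
c_\beta\,G_A(x)^\beta\le E_{x,\omega}\bigl(T_A^\beta\bigr)
\le C_\beta|A|^\beta\sum_{y\in A}G_A(y)^\beta .
\end{equation}
Since $B_R\subset y+B_{2R}$ for $y\in B_R$, condition $(E^*)_\beta$ is
equivalent to $\EE(G_R^\beta)\le C^R$ for all $R\ge1$.

For a path $\sigma$, we write $\omega_\sigma$ for the product of the
transition probabilities along it. The next proof averages over paths, as in
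\cite{CR,BRS}.

\begin{proof}[Proof of Proposition \ref{rays}]
Some $e\in U$ has $\omega(0,e)\ge1/(2d)$, so it is enough to work on this
event for a fixed $e$. Consider the half-lines from $0$ in the directions
$e'\ne e$, with weights $\alpha_e(e')$, and those from $e$ in the directions
$e'\ne-e$, with weights $\alpha_{-e}(e')$. Stop them when they leave $B_R$.
Each such path $\sigma$, of weight $\alpha_\sigma$, gives
$G_R\le2d/\omega_\sigma$. Therefore
\[
G_R^\beta\le G_R^{a_e+a_{-e}}\le C\prod_\sigma\omega_\sigma^{-\alpha_\sigma}.
\]
The paths meet only at their starting points. The expectation of the product
thus factorizes over at most $4d(R+1)$ sites, and each factor is bounded by
hypothesis.
\end{proof}

\subsection{Steering the walk}

The following lemma takes the place of $(E)_0$. It uses the shells of good
sites that Cox and Durrett \cite{CD} and Kesten \cite{K} introduced to treat
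first-passage percolation without moments.

Call $x\in\Z^d$ \emph{$(\lambda,\rho)$-regular} if the following holds for
every $z\in\R^d$ with $|z-x|\le20\rho$. With $P_{x,\omega}$-probability at
least $\lambda^{c_1\rho}$, the walk comes within distance $\rho$ of $z$,
staying until then within distance $\rho$ of the segment $[x,z]$. We call
this \emph{steering} the walk to $z$. Regularity depends only on the sites
within distance $21\rho$ of $x$.

\begin{lemma}\label{steer}
One can choose $c_1=c_1(d)\ge1$ so that, for all $\lambda\in(0,1)$ and
$\rho\ge c_1$,
\[
\PP\bigl(x\text{ is not }(\lambda,\rho)\text{-regular}\bigr)
\le\bigl(c_1p(\lambda)\bigr)^{\rho/c_1}.
\]
\end{lemma}

\begin{proof}
Call a site $y$ closed if $\min_e\omega(y,e)<\lambda$, and open otherwise.
Two sites are $*$-adjacent if they are at $|\cdot|_\infty$-distance $1$. For
a finite $*$-connected set $F$, let $\Sigma(F)$ be the set of sites outside
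$F$ which are $*$-adjacent to $F$ and are joined to infinity by a nearest
neighbour path avoiding $F$. By \cite[Lemma 2.23]{K} (see also \cite{Ti}),
$\Sigma(F)$ is connected by nearest neighbour paths.

For each site $y$ with $|y-x|\le21\rho$, fix a nearest neighbour path
$\Gamma$ from $x$ to $y$ with at most $C\rho$ sites, all within distance $d$
of $[x,y]$. Let $F$ be the $*$-connected component containing $\Gamma$ of
the union of $\Gamma$ and the closed sites. Put
$n:=\lfloor\rho/(4\sqrt d)\rfloor$. If $|F\setminus\Gamma|\ge n$, some
$*$-connected set consists of $\Gamma$ and exactly $n$ further sites, all
closed. At most $C^k$ $*$-connected sets of $k$ sites contain $x$. So,
outside an event of probability $C^\rho p(\lambda)^n$, we have
$|F\setminus\Gamma|<n$ for every $y$. For $c_1$ large this gives the stated
bound, and it remains to show that $x$ is then regular.

Given $z$, let $y$ be a site nearest to $z$. Then $F$ lies within distance
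$\rho/4+d$ of $[x,y]$, hence in the closed $\rho/2$-neighbourhood $V$ of
$[x,z]$. As $V$ is convex, each site outside $V$ is joined to infinity by a
coordinate half-line avoiding $V$. Thus the site that follows the last visit
of the walk to $F$ before $T_V$ belongs to $\Sigma(F)$. By ellipticity
$T_V<\infty$ a.s., so the walk hits $\Sigma(F)$ by time $T_V$ with
probability one.

The set $\Sigma(F)$ is open, has at most $3^d|F|\le c_1\rho$ sites, and lies
within distance $\rho$ of $[x,z]$. It contains a site within distance $\rho$
of $z$. Indeed, if $e\in U$ and $e\cdot(y-x)\ge0$, then $y+ke$ is at
distance $k$ from $[x,y]$, and we may take the site after the last point of
$F$ on this half-line. Once in $\Sigma(F)$, the walk follows a self-avoiding
path in $\Sigma(F)$ to that site with probability at least
$\lambda^{c_1\rho}$.
\end{proof}

\section{Proof of Theorem \ref{poly}}\label{s:poly}

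Assume $(T')|l$. If the first $\lceil L\rceil$ regeneration pieces have
radius less than $L/2$, the walk leaves $B_{l,L,70L^3}$ through its front.
By (R1), $(P)_M|l$ follows.

For the converse we use a multiscale scheme with few bad boxes, in the
spirit of \cite{BDR,GR}, and a comparison with a one-dimensional chain as in
\cite{Sz02}. Assume $(P)_M|l$ on a box of size $L$. Enlarging $\tilde L$
only helps, so we take $\tilde L=70L^3$. In the first two steps the
constants depend only on $d$ and $\lambda_0$. The inequalities there hold
for all $k$ once $L$ is large in terms of these constants, and this defines
$c_0$. Set $L_0:=L$, $\Lambda_0:=70L^2$ and
\begin{gather*}
N_k:=L^{(k+2)^3},\qquad L_{k+1}:=N_kL_k,\qquad
a_k:=L_kL^{-(k+1)^2}\log L,\\
\theta_k:=(k+3)^{-2},\qquad
\Lambda_{k+1}:=(1+\theta_k)^2\Lambda_k,\qquad
Q_k:=B_{l,L_k,\Lambda_kL_k}.
\end{gather*}
Then $\Lambda_k\le3\Lambda_0$, $L_{k+1}\le L_k^9$ and $a_k\ge L^k\log L$.

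A \emph{$k$-move} from $x$ runs the walk until it leaves $x+Q_k$. It
succeeds if its displacement in direction $l$ is at least $L_k$. Let
$q_k(x)$ be its quenched probability of failure. Call $x$ \emph{$k$-bad} if
$q_k(x)>e^{-a_k}$, and let $\delta_k$ be the probability of this event.
Markov's inequality gives $\delta_0\le L^{1-M}$. We prove by induction that
\begin{equation}\label{induction}
\delta_{k+1}\le e^{-L_k/(2c_1)},\qquad k\ge0.
\end{equation}

Write $x^i:=x\cdot\mathcal Re_i$, and let $\phi$ be one of the $2(d-1)$
linear forms
\[
\phi(x)=x^1\pm\frac{x^i}{(1+\theta_k)\Lambda_k},\qquad 2\le i\le d.
\]
It is $2$-Lipschitz. During a $k$-move it changes by at most $3L_k$, and a
successful $k$-move increases it by at least $\theta_kL_k/2$. Put
\[
t_j:=-\theta_kL_{k+1}+4jL_k,\qquad J:=\lceil N_k\rceil,\qquad
m:=N_kL^{-(k+2)^2}.
\]
We have $\phi<t_J$ on $Q_{k+1}$. If the $(k+1)$-move from $0$ fails, one of
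the forms is at most $t_0$ at the exit point.

\medskip\noindent\emph{First step: there are few bad layers.}
Call $j\in\{1,\dots,J\}$ bad if the layer
$\{x\in Q_{k+1}:t_j\le\phi(x)<t_{j+1}\}$ contains a $k$-bad site. These
events are independent for $j$ in a fixed residue class modulo $3$. So,
provided $J|Q_{k+1}|\delta_k\le1$, the probability of having at least $m$
bad indices is at most
\begin{equation}\label{few}
3\bigl(J|Q_{k+1}|\delta_k\bigr)^{m/3}.
\end{equation}
For $k=0$ we have $J|Q_1|\delta_0\le CL^{11d+7-M}\le e^{-3}$ and $m=L^4$.
For $k\ge1$, the induction hypothesis gives
$J|Q_{k+1}|\delta_k\le e^{-L_{k-1}/(4c_1)}$, and $m\ge LN_{k-1}$. In both
cases \eqref{few} is at most $3e^{-L_k}$.

Together with Lemma \ref{steer}, this shows that the following holds outside
an event of probability
\[
6de^{-L_k}+|Q_{k+1}|e^{-L_k/c_1}\le e^{-L_k/(2c_1)}.
\]
Each form has fewer than $m$ bad indices, and every site of $Q_{k+1}$ is
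$(\lambda_0,L_k)$-regular. To get \eqref{induction}, we show that $0$ is
then not $(k+1)$-bad.

\medskip\noindent\emph{Second step: the quenched estimate.}
Fix $\phi$, and let
\[
\psi(x):=P_{x,\omega}\bigl(\phi(X_n)\le t_0\text{ for some }
n\le T_{Q_{k+1}}\bigr),\qquad \psi_j:=\sup_{\phi(x)\ge t_j}\psi(x).
\]
The sequence $\psi_j$ is non-increasing and $\psi_J=0$. For $j\ge1$, the
Markov property allows us to restrict the supremum to the $j$th layer. Let
$s_j$ be a lower bound, valid for all starting points $x$ in this layer, for
the probability of reaching $\{\phi\ge t_{j+1}\}\cup Q_{k+1}^c$ while
staying in $\{\phi\ge t_j-3L_k\}$. When the walk leaves the latter set it is
still above $t_{j-1}$. Hence $\psi_j\le s_j\psi_{j+1}+(1-s_j)\psi_{j-1}$,
that is,
\[
\psi_j-\psi_{j+1}\le\xi_j(\psi_{j-1}-\psi_j),\qquad \xi_j:=(1-s_j)/s_j.
\]
Steering to $x+6L_kl$ shows that we can always take
$s_j\ge\lambda_0^{c_1L_k}$, so $\xi_j\le e^{CL_k}$. If $j$ is not bad,
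$8/\theta_k$ successful $k$-moves are enough. We can then take
$1-s_j\le8\theta_k^{-1}e^{-a_k}$, so $\xi_j\le e^{-a_k/2}$.

Let $n:=\lfloor\theta_kN_k/4\rfloor$. Then $t_n\le0$ and $n\ge2m$, whence
\[
\psi(0)\le\psi_n\le\sum_{j=n}^{J-1}\xi_1\cdots\xi_j
\le J\exp\bigl(-na_k/4+CmL_k\bigr).
\]
Now $na_k\ge c\,\theta_kL^{2k+3}a_{k+1}$, while $mL_k$ and $\log(2dJ)$ are
at most $a_{k+1}$. Summing over the forms gives
$q_{k+1}(0)\le e^{-a_{k+1}}$. This proves \eqref{induction}.

\medskip\noindent\emph{Third step: slabs.}
As $k\to\infty$ we have $L_{k+1}=L_k^{1+o(1)}$ and $a_k=L_k^{1-o(1)}$. Thus
\[
\EE(q_k(0))\le e^{-a_k}+\delta_k\le\exp\bigl(-L_k^{1-o(1)}\bigr).
\]
Let $|l'-l|\le1/(20d\Lambda_0)$. A $k$-move never lowers $X\cdot l'$ by more
than $2L_k$, and a successful one raises it by at least $L_k/2$. Given a
large $u$, choose $k$ with $L_k\le u/3<L_{k+1}$. If the first
$\lceil u\rceil$ $k$-moves succeed, the walk leaves $\{|x\cdot l'|\le u\}$
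on its positive side. These moves start within distance $Cu^2$ of $0$, where
$C$ may now depend on $L$. The annealed probability that one of them fails
is therefore at most $Cu^{2d+1}\EE(q_k(0))\le\exp(-u^{1-o(1)})$. This is
$(T')|l$. \qed

\section{Proof of Theorem \ref{main}}

By Theorem \ref{poly}, (R1)--(R4) are available. The idea is to show that
$G\le e^{Cr}G_{3r}$ outside an event of probability $e^{-Kr}$, where $K$ is
arbitrary and $C$ does not depend on $K$. Taking for $r$ a small multiple of
$\log u$ then makes both $e^{Cr}$ and the exponential factor in
$(E^*)_\beta$ negligible. To prove this estimate we surround the half-line
$\R_+\hat v$ by many disjoint layers, any one of which can carry the walk
far from the origin. The use of independent routes along $\hat v$ goes back
to the atypical quenched exit estimates of \cite{Sz01,CR}.

\subsection{Construction of the layers}

For a large integer $r$, let
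\[
w:=r^{1/4},\qquad \ell:=r^{1/3},\qquad h:=r^{13/12},\qquad
f(x):=\operatorname{dist}(x,\R_+\hat v).
\]
The surface $\{f=t\}$ is a half-cylinder closed by a half-sphere. Call
$t\in[r/2,r]$ \emph{good} if, from every site $x$ with $t\le f(x)<t+1$ and
$x\cdot\hat v<h$, the walk has quenched probability at least $e^{-c_2r}$ of
reaching $\{y\cdot\hat v\ge h\}$ without leaving $\{|f-t|\le10w\}$.

\begin{lemma}\label{layer}
One can choose $c_2$ so that, for every $K>0$ and all large $r$, each
$t\in[r/2,r]$ is good with probability at least $1-e^{-Kw}$.
\end{lemma}

\begin{proof}
Fix $x$ as above. We choose points $z_0,\dots,z_N$ on $\{f=t\}$, with
$|z_0-x|\le1$. If $z_0$ is on the half-sphere, they first follow a meridian
to the equator, in arcs of length $w$, the last of which may be shorter.
They then proceed by $z_{i+1}=z_i+\ell\hat v$ until $z_N\cdot\hat v\ge h+w$.
We call the segments $[z_i,z_{i+1}]$ legs, short in the first part and long
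in the second. They lie in $\{|f-t|\le w\}$. Since $h/\ell=r/w$, we have
$N\le Cr/w$.

To \emph{cross} a leg means to go from a given site within distance $w$ of
$z_i$ to some site within distance $w$ of $z_{i+1}$, staying within distance
$4w$ of the leg. Call the leg \emph{fast} if:
\begin{itemize}
\item all sites within distance $5w$ of it are $(\lambda_0,w)$-regular;
\item in case it is long, from each site $y$ within distance $w$ of $z_i$
the walk has quenched probability at least $1/2$ of reaching
$(X_n-y)\cdot\hat v\ge\ell$ while keeping $|\pi(X_n-y)|\le w$ and
$(X_n-y)\cdot\hat v\ge-w$.
\end{itemize}
The motion in the second item stays within distance $3w$ of the leg and ends
within distance $3w$ of $z_{i+1}$. One steering then completes the crossing.
For a short leg, one steering is enough. So a fast leg is crossed with
probability at least $\lambda_0^{c_1w}/2$.

Note that $\ell^{3/4}=w$. By Lemma \ref{steer}, (R3), (R1) in direction
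$\hat v$ and Markov's inequality, a leg fails to be fast with probability at
most $r^{-2}$ for large $r$. This event depends on the sites within distance
$26w$ of the leg. These events are therefore independent along each residue
class modulo a fixed constant $C$. The probability that $w^2$ or more legs
are not fast is thus at most $C(Nr^{-2})^{w^2/C}\le e^{-w^2}$.

Now use ellipticity to choose $\lambda_1$, depending on $K$, with
$(c_1p(\lambda_1))^{1/c_1}\le e^{-2K}$. Outside an event of probability
$Ch^de^{-2Kw}$, all sites within distance $2h$ of $0$ are
$(\lambda_1,w)$-regular. Any leg can then be crossed by at most $2\ell/w$
steerings, with probability at least $\lambda_1^{2c_1\ell}$. Outside the two
exceptional events, the walk from $x$ crosses all the legs with probability
at least
\[
\bigl(\lambda_0^{c_1w}/2\bigr)^N\lambda_1^{2c_1\ell w^2}.
\]
Here $Nw\le Cr$ and $\ell w^2=r^{5/6}$. For large $r$ this is at least
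$e^{-c_2r}$, with $c_2$ depending only on $d$ and $\lambda_0$. A union bound
over the at most $Ch^d$ sites $x$ ends the proof.
\end{proof}

\subsection{Bound for the Green function}

\begin{prop}\label{local}
For every $K>0$ and all large $r$,
$\PP\bigl(G>2e^{c_2r}G_{3r}\bigr)\le e^{-Kr}$.
\end{prop}

\begin{proof}
Whether $t$ is good depends only on the sites of $\{|f-t|\le10w\}$. The
values $t=r/2+21jw$ in $[r/2,r]$ thus give at least $r/(42w)$ independent
events. By Lemma \ref{layer}, the probability that none of them is good
decays faster than any exponential in $r$. Let $\partial B_{3r}$ be the set
of sites outside $B_{3r}$ with a neighbour in it. With probability at least
$1-e^{-Kr}$, both of the following hold:
\begin{enumerate}
\item[(i)] for each $y\in\{0\}\cup\partial B_{3r}$, the environment
$\omega(y+\cdot)$ has a good value $t_y$;
\item[(ii)] for each site $z$ with $|z|\le2h$ and $z\cdot\hat v\ge h$, we
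have $P_{z,\omega}(\tilde H_0=\infty)\ge1/2$.
\end{enumerate}
For (ii) we used Markov's inequality and (R1) in direction $\hat v$, with
$\gamma>12/13$.

Assume (i) and (ii). Run the walk from $0$ until it leaves $B_{3r}$ or
enters $\{f\ge t_0\}$, and let $y$ be its position then. This happens before
$\tilde H_0$ with probability at least $1/G_{3r}$.

If $f(y)\ge t_0$, then $f(y)<t_0+1$ and $y\cdot\hat v<h$. As $t_0$ is good,
the walk goes on to a site $z$ as in (ii), without visiting $0$, with
probability at least $e^{-c_2r}$.

Otherwise $y\in\partial B_{3r}$ and $f(y)<r$. This forces $y\cdot\hat v>0$,
so $f(-y)=|y|>3r$. Continue until $(X_n-y)\cdot\hat v\ge h$ or
$f(X_n-y)\ge t_y$, which a.s.\ happens. In the second case use that $t_y$ is
good. Again the walk reaches a site $z$ as in (ii) with probability at least
$e^{-c_2r}$. It does so inside $\{f(\cdot-y)\le2r\}$, which does not contain
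$0$.

Applying (ii) at $z$ gives $1/G\ge e^{-c_2r}/(2G_{3r})$.
\end{proof}

\subsection{Conclusion and limit theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(E^*)_\beta$ and let $\varepsilon>0$. Apply Proposition \ref{local}
with $r=\lceil\varepsilon\log u\rceil$ and $K=\beta/\varepsilon$. For large
$u$,
\[
\PP(G>u)\le\bigl(2e^{c_2r}/u\bigr)^\beta\,\EE\bigl(G_{3r}^\beta\bigr)
+u^{-\beta}\le u^{-\beta+C\varepsilon},
\]
with $C$ independent of $\varepsilon$. So $\EE(G^{\beta'})<\infty$ for all
$\beta'<\beta$, and \eqref{green} gives
$E_0(T_R^{\beta'})\le CR^{d(\beta'+1)}$. With $R=\lceil(\log u)^2\rceil$,
(R1) yields
\[
P_0(\tau_1>u)\le P_0\Bigl(\max_{n\le\tau_1}|X_n|\ge R\Bigr)+P_0(T_R>u)
\le u^{-\beta'+o(1)}.
\]
Hence $\kappa\ge\beta$.

Conversely, let $0<\beta<\kappa$, so that $E_0(\tau_1^\beta)<\infty$. Each
regeneration piece advances by more than $2\sqrt d$ in direction $l$, so
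$T_R\le\tau_R$. Therefore
\begin{equation}\label{converse}
E_0\bigl(T_R^\beta\bigr)\le E_0\bigl(\tau_R^\beta\bigr)\le CR^{\beta+1},
\end{equation}
and $(E^*)_\beta$ holds. Only $(T')|l$ was used, so by (R2) the proof also
applies in direction $\hat v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{lln} and \ref{clt}]
Theorems \ref{lln}(a) and \ref{clt} follow from Theorem \ref{main} and (R4).
For Theorem \ref{lln}(b), choose $e\in U$ with $v\cdot e>0$, and let
$B^+:=\{y\in B_{2R}:y\cdot e\ge0\}$.

When the walk first reaches the level $j(2R+1)$ in direction $e$, it has not
yet used the environment at or beyond that level. The times it then takes to
leave the translates of $B^+$ by its position, for $j\ge0$, are therefore
i.i.d.\ under $P_0$. The sum of the first $n$ of them is at most the hitting
time of level $n(2R+1)$. The law of large numbers gives
$E_0(T_{B^+})\le(2R+1)/(v\cdot e)$.

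The function $g(x):=E_{x,\omega}(T_R)$ takes at most $|B_R|+1$ values on
$\Z^d$, among them $0$ and $g(0)$. So two consecutive values $g_-<g_+$
differ by at least $g(0)/|B_R|$. Let $A:=\{g\ge g_+\}\subset B_R$. For
$x\in A$,
\[
E_{x,\omega}(T_A)=g(x)-E_{x,\omega}\bigl(g(X_{T_A})\bigr)\ge g(0)/|B_R|.
\]
If $x$ minimizes $x\cdot e$ over $A$, then $A\subset x+B^+$. Thus
$g(0)\le|B_R|\sum_{x\in B_R}E_{x,\omega}(T_{x+B^+})$, and
$E_0(T_R)\le|B_R|^2E_0(T_{B^+})\le CR^{2d+1}$.
\end{proof}

\section{Proof of Theorem \ref{onebox}}

Let $b:=\lceil2\beta/\eta\rceil$ and $R\ge nb$. We first claim that for
$0\le r\le R-b$,
\begin{equation}\label{wall}
G_R\le G_{r+b}\,Z_r,\qquad \EE\bigl(Z_r^{2\beta}\bigr)\le C^R,
\end{equation}
where $Z_r$ is independent of the environment in $B_r$. As in \cite{RR}, the
gain in integrability comes from the many ways of leaving a long path.

For $e\in U$ and $r<j\le r+b$, let $F_{e,j}:=\{x\in B_R:x\cdot e=j\}$. Fix
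$e'\in U$ orthogonal to $e$. Let $\zeta_{e,j}$ be the maximum of
$1/\omega_\sigma$ over the straight paths $\sigma$ in direction $e'$ which
start in $F_{e,j}$ and stop on leaving $B_R$. It depends only on the sites
of $F_{e,j}$, and $\EE(\zeta_{e,j}^\eta)\le C^R$ by $(E)_0$.

For some $e$, the walk leaves $B_{r+b}$ in direction $e$ before $\tilde H_0$
with probability at least $1/(2dG_{r+b})$. It then visits every $F_{e,j}$
on the way. So the first part of \eqref{wall} holds with
$Z_r:=2d\max_e\min_j\zeta_{e,j}$. The second follows from
$(\min_j\zeta_{e,j})^{2\beta}\le\prod_j\zeta_{e,j}^\eta$ and independence.

Now put $x_k:=\log(G_R/G_{kb})$ for $0\le k\le n$. As $G_0=1$, we have
$x_0=\log G_R$. If $x_k\le2x_{k+1}$ for some $k<n$, then \eqref{wall} gives
$G_R\le G_{kb}Z_{kb}^2$. If not, then $x_n\le2^{-n}x_0$, which means
$G_R^{1-2^{-n}}\le G_{nb}$. Since $G_{kb}$ and $Z_{kb}$ are independent,
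\[
\EE\Bigl(G_R^{(1-2^{-n})\beta}\Bigr)\le\EE\bigl(G_{nb}^\beta\bigr)
+\sum_{k<n}\EE\bigl(G_{kb}^\beta\bigr)\EE\bigl(Z_{kb}^{2\beta}\bigr)\le C^R,
\]
by the hypothesis and \eqref{green}. This proves the first statement.

For the second, $\kappa\le\kappa_R$ by \eqref{converse}. The first statement
and Theorem \ref{main} give $\kappa\ge(1-2^{-n})\min(\kappa_R,\kappa+1)$
with $n=\lfloor R/\lceil2(\kappa+1)/\eta\rceil\rfloor$. \qed

\section{Construction of the examples}

Let $\omega^\circ(e_1):=3/(4d)$, $\omega^\circ(-e_1):=1/(4d)$, and
$\omega^\circ(e):=1/(2d)$ for the other $e$. Call a site \emph{ordinary} if
its transition vector is $\omega^\circ$.

There is $\delta=\delta(d)>0$ such that every elliptic law with
$\PP(0\text{ is not ordinary})\le\delta$ satisfies $(T')|e_1$. Indeed, take
$M=15d+5$ and $\lambda_0=1/(4d)$. Choose $L\ge c_0(d,\lambda_0)$ so that the
walk with steps $\omega^\circ$ misses the front of $B_{e_1,L,70L^3}$ with
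probability at most $L^{-M}/2$. If $c_1\delta\le e^{-1}$ and
$\delta|B_{e_1,L,70L^3}|\le L^{-M}/2$, Theorem \ref{poly} applies. All the
laws below are of this kind.

We describe the other sites by \emph{costs} $a(e)\ge0$ with $\min_ea(e)=0$,
taking $\omega(x,e)$ proportional to $\exp(-a(e))$. At ordinary sites all
costs are declared to be zero. In every case
\[
\exp(-a(e))/(4d)\le\omega(x,e)\le\exp(-a(e)).
\]
The cost of a path is the sum of the costs of its steps.

\subsection{Proof of Theorem \ref{examples}(a)}

A site has each of the following four types with probability $\delta/4$.
Given the type, its parameter $t$ is exponential with the indicated rate.
\[
\begin{array}{c|ccccc|c}
\text{type}&a(e_1)&a(-e_1)&a(e_2)&a(-e_2)&\text{other }a(e)&\text{rate}\\
\hline
\mathrm I&2t&0&t&2t&2t&3/4\\
\mathrm{II}&0&t&2t&2t&2t&3/8\\
\mathrm{III}&0&t&0&t&2t&1/32\\
\mathrm{IV}&0&t&t&0&2t&1/32
\end{array}
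\]
Condition $(E)_0$ holds for $\eta<1/64$. We picture $e_1$ pointing right and
$e_2$ pointing up.

\medskip\noindent\emph{Exit from the hypercube.}
Let $x\in\mathfrak H$, and consider the unit square of $\mathfrak H$ through
$x$ parallel to $e_1,e_2$. Let $W$ be the least cost of a path from $x$ that
leaves this square within its plane. Then $G_{\mathfrak H}(x)\le Ce^W$. We
claim that
\begin{equation}\label{square}
3W\le2\sum_{\text{type I}}t+\sum_{\text{type II}}t,
\end{equation}
where the sums run over the sites of the square.

Suppose $W>0$. Call a site of the square reachable if a path of zero cost in
the square leads to it from $x$. All exits from a reachable site cost at
least $W$. So a reachable site is of type I if it is on the right, and of
type II, III or IV if it is on the left. In either case the other site of
its row is reachable too.
\begin{itemize}
\item If both rows are reachable, the top right site has $t\ge W$ and the
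bottom right site has $2t\ge W$. This gives \eqref{square}.
\item If only one row is reachable, its left site has positive cost in both
vertical directions. It is thus of type II, with $t\ge W$. It remains to see
that the parameters of type I add up to at least $W$. For the top row, use
the upward exit from the right site. For the bottom row, step up from the
right site; then exit upwards if the new site is of type I, and to the right
at no cost otherwise.
\end{itemize}
By \eqref{square} and the choice of rates, $\EE(e^{\beta W})<\infty$ for
$\beta<9/8$. The moment bound follows from \eqref{green}.

\medskip\noindent\emph{A trap with six sites.}
Let $A:=\{ie_1+je_2:i\in\{-1,0,1\},\ j\in\{0,1\}\}\subset B_1$. Consider the
event that the types in $A$ are
\[
\begin{array}{ccc}
\mathrm{IV}&\mathrm{IV}&\mathrm I\\
\mathrm{III}&\mathrm{II}&\mathrm I
\end{array}
\]
and that all six parameters lie in $[s,s+1]$. The rates add up to $63/32$,
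so this event has probability at least $ce^{-63s/32}$.

On this event, every other site of $A$ is joined to $0$ by a path in $A$ of
zero cost and at most two steps. So $\tilde H_0\wedge T_A$ has bounded mean
from any starting point in $A$. A step from $0$ or $e_1$ leaves $A$ with
probability at most $Ce^{-2s}$, and enters $A\setminus\{0,e_1\}$ with
probability at most $Ce^{-s}$. A step from $A\setminus\{0,e_1\}$ leaves $A$
with probability at most $Ce^{-s}$. Hence
$P_{0,\omega}(T_A<\tilde H_0)\le Ce^{-2s}$. It follows that
$E_0(T_1)\ge ce^{s/32}$ for every $s$, so $E_0(T_1)=\infty$. By Theorem
\ref{lln}(b), $v=0$. \qed

\subsection{Proof of Theorem \ref{examples}(b) and (c)}

Call the directions other than $\pm e_1$ transverse. We use two types of
sites:
\begin{itemize}
\item $\mathsf R(S)$ has cost $0$ in direction $e_1$ and $S$ in all other
directions;
\item $\mathsf L(t,S)$ has cost $0$ in direction $-e_1$, cost $t$ in
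direction $e_1$, and transverse costs $S$.
\end{itemize}

\begin{lemma}\label{corridor}
Suppose that $ie_1$ is of type $\mathsf L(t^{(i)},S^{(i)})$ for
$1\le i\le n$, with $S^{(i)}\ge t^{(i)}+\dots+t^{(n)}$, and that $0$ is of
type $\mathsf R(S)$ with $S=t^{(1)}+\dots+t^{(n)}$. Then
$G_n\ge(6d)^{-n-1}e^S$.
\end{lemma}

\begin{proof}
Let $f_i$ be the probability, starting from $ie_1$, of leaving
$\{0,e_1,\dots,ne_1\}$ before visiting $(i-1)e_1$, and let $f_{n+1}:=1$.
Then $f_i\le2de^{-S^{(i)}}+\omega(ie_1,e_1)(f_{i+1}+f_i)$. Since
$\omega(ie_1,e_1)\le1/2$, we get
$f_i\le4de^{-S^{(i)}}+2e^{-t^{(i)}}f_{i+1}$. By downward induction,
$f_i\le(6d)^{n+1-i}\exp(-t^{(i)}-\dots-t^{(n)})$. Finally
$1/G_n\le2de^{-S}+f_1$.
\end{proof}

Fix $R\ge1$. If $y$ is of type $\mathsf R$, let $W(y)$ be the least cost of
a path from $y$ which consists either of $2R+1$ steps $e_1$, or of fewer
steps $e_1$ followed by one transverse step. Otherwise let $W(y):=0$.

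\begin{lemma}\label{row}
If all sites are ordinary or of these two types, then
$E_0(T_R^\beta)\le C_\beta^R\,\EE(e^{\beta W(0)})$.
\end{lemma}

\begin{proof}
Let $W^*:=\max_{y\in B_R}W(y)$. From any site of $B_R$, the walk can move
left at zero cost until it leaves $B_R$ or meets a site of type $\mathsf R$,
and then follow the cheapest path from that site. So within $4R+3$ steps it
makes a transverse step or leaves $B_R$, with probability at least
$C^{-R}e^{-W^*}$. The mean time until this happens is thus at most
$C^Re^{W^*}$.

At every site the transverse directions are equally likely. The transverse
steps therefore form a simple random walk, and the mean number of them
before $T_R$ is at most $CR^2$. Hence
$G_{B_R}(x)\le E_{x,\omega}(T_R)\le C^Re^{W^*}$ for all $x\in B_R$. We
conclude by \eqref{green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let $t_n:=3^n$ and $S_n:=t_1+\dots+t_n\le\frac32t_n$. For $n\ge1$, give the
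type $\mathsf R(S_n)$ probability $\varepsilon e^{n^2-S_n/2}$ and the type
$\mathsf L(t_n,S_n)$ probability $\varepsilon e^{-t_n/2}$. Choose
$\varepsilon$ so that the total is at most $\delta$. Condition $(E)_0$ holds
for $\eta<1/3$.

Apply Lemma \ref{corridor} to the sequence
$\mathsf R(S_n),\mathsf L(t_n,S_n),\dots,\mathsf L(t_1,S_1)$, which has
probability $\varepsilon^{n+1}e^{n^2-S_n}$. We get
$E_0(T_n)\ge c^{n}e^{n^2}$, so $v=0$ by Theorem \ref{lln}(b).

Suppose that $0$ is of type $\mathsf R(S_n)$. Let $\Sigma$ be the sum of the
costs in direction $e_1$ at the sites $e_1,\dots,2Re_1$. Then
$W(0)\le\min(S_n,\Sigma)$. As $\Sigma$ is a sum of at most $2R$ powers of
$3$, its ternary digits add up to at most $2R$.

Let $n\ge2R+2$ and $j:=n-2R$, so that $3^{j-1}\le S_{j-1}<3^j/2$. If
$|\Sigma-S_n|<3^{j-1}$, then $\Sigma-(3^j+\dots+3^n)$ lies in $(0,3^j)$.
Then $\Sigma$ has $2R+1$ digits equal to $1$, which is impossible. So
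$|\Sigma-S_n|\ge3^{j-1}\ge3^{-2R-2}S_n$, and
\[
\frac{S_n+\Sigma}2=\min(S_n,\Sigma)+\frac{|\Sigma-S_n|}2
\ge\bigl(1+3^{-2R-3}\bigr)W(0).
\]
For $\beta=\theta(1+3^{-2R-3})$ with $0<\theta<1$, it follows that
\[
\EE\bigl(e^{\beta W(0)}\bigr)\le e^{\beta S_{2R+1}}
+\EE\bigl(e^{\theta\Sigma/2}\bigr)\sum_ne^{n^2-(1-\theta)S_n/2}<\infty.
\]
By Lemma \ref{row}, $\kappa_R\ge1+3^{-2R-3}$. Finally $\kappa\le1$ because
$v=0$, and $\kappa\ge1$ by Theorem \ref{onebox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(c)]
Let $t_n:=(n!)^3$ and $S_n:=nt_n$, so that $t_{n+1}\ge n^2S_n$. For
$n\ge n_0$, give $\mathsf R(S_n)$ probability $(12d)^ne^{-S_n/2}$ and
$\mathsf L_n:=\mathsf L(t_n,S_n)$ probability $e^{-t_n/2}$. Choose $n_0\ge3$
so that the total is at most $\delta$. Lemma \ref{corridor}, applied to
$\mathsf R(S_n)$ followed by $n$ sites $\mathsf L_n$, gives
$E_0(T_n)\ge2^n/(6d)$. So $v=0$ by Theorem \ref{lln}(b).

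Let $\EE_n$ denote expectation given that $0$ is of type $\mathsf R(S_n)$.
Then $W(0)\le S_n$. Consider the sites $e_1,\dots,2Re_1$. With probability
at most $4Re^{-n^2S_n/2}$, one of them is of type $\mathsf L_m$ with $m>n$.
Otherwise, let $k$ be the number of them of type $\mathsf L_n$. A given
value of $k$ has probability at most $\binom{2R}ke^{-kt_n/2}$. Going right,
and stepping aside at the first site $\mathsf L_m$ with $m<n$ if there is
one, shows that
\[
W(0)\le\min(S_n,\,kt_n+S_{n-1}).
\]

Let $\beta\ge1$ and $n>16\beta R$. The last bound gives
$\beta W(0)\le3\beta Rt_n\le S_n/4$, so
$\EE_n(e^{\beta W(0)})\le4R+e^{S_n/4}$. These indices together contribute at
most $CR$ to $\EE(e^{\beta W(0)})$. For the remaining indices $W(0)$ is
bounded. By Lemma \ref{row}, $\kappa_R=\infty$.

Now take $\beta=1$. Since $S_{n-1}\le t_n/2$, the same bound gives
$W(0)\le(S_n+kt_n)/2$, both for $k<n$ and for $k\ge n$. Hence
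$\EE_n(e^{W(0)})\le4R+4^Re^{S_n/2}$, and the indices $n\le16R$ contribute at
most $C^R$ to $\EE(e^{W(0)})$. By Lemma \ref{row}, $(E^*)_1$ holds.
\end{proof}

\end{document}
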